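# Multi-phonon states of large jellium clusters from the exact many-electron Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-phonon and higher multi-phonon states of a jellium sphere with $N$ ions are constructed from the full Coulomb Hamiltonian, at any fixed density, without mean-field or boson approximations. For surface and volume plasmons of every multipolarity, their energy shifts, angular-momentum splittings, mutual couplings and widths are proved to vanish as a power of $N$.

## INTRODUCTION

The plasmon of a metallic cluster is the electronic counterpart of a nuclear giant resonance. In both systems the random-phase approximation describes the vibration as a harmonic oscillator. The two-phonon states test whether the underlying Hamiltonian really has such a spectrum.

Abada and Vautherin [1] studied this question in $\mathrm{Na}_{21}^+$ by quantizing periodic orbits of the mean-field equations. They found mostly small anharmonicities for $L=0,\dots,3$. Some of their shifts were imaginary, and couplings between different two-phonon states could not be treated. The boson expansion of Catara, Chomaz and Van Giai [2] gave strong couplings and large anharmonicities.

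After experiments on multiple plasmon excitation [3], Hagino [4] obtained a double-dipole shift of order $N^{-4/3}$ for a rigidly displaced electron cloud. Gerchikov, Guet and Ipatov [5] included the coupling to the intrinsic motion and found shifts of about ten percent in $\mathrm{Na}_{93}^+$. A configuration-interaction study of $\mathrm{Na}_8$ found a similar figure [6]. These calculations disagree with one another, and none controls its truncation error as $N$ grows.

Exact statements are scarce. Kohn's theorem [7] covers only the dipole mode in a parabolic well. Mathematical constructions of plasmons concern effective quasi-bosonic Hamiltonians [8] or linearized mean-field equations [9], or start from the correlation functions of an infinite system [10].

The purpose of this article is to settle the question for large clusters in the exact model. We construct states with any fixed number of phonons, of any multipolarities, that satisfy

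$$\big\|(H-E_0-\omega_{\alpha_1}-\dots-\omega_{\alpha_k})\Psi\big\|\le C_\delta\,N^{-1/30+\delta}\,\|\Psi\|\qquad\text{for every }\delta>0 .$$

For dipole phonons the exponent $1/30$ becomes $1/9$. We assume no spectral gap, screening property or weak coupling. To our knowledge this is the first proof of a harmonic multi-plasmon spectrum for the Coulomb Hamiltonian of a cluster.

Section 1 defines the model and collects some energy bounds. Section 2 derives the equations of motion and estimates their anharmonic terms. Section 3 constructs the phonon states and compares the result with earlier work. Section 4 discusses its scope.

## 1. The jellium model

We use atomic units. The background has density $n=3/(4\pi r_s^3)$ in a ball $B$ of radius $R=r_sN^{1/3}$. There are $A$ electrons of spin $1/2$. Both $r_s$ and the charge $N-A\ge0$ are fixed, and $N$ is large. With $\mu=\sum_i\delta_{x_i}-n1_B$ and $r_{il}=|x_i-x_l|$, the Hamiltonian is $H=T+U$, where

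$$T=\frac12\sum_ip_i^2,\qquad U=\frac12\iint_{x\ne y}\frac{d\mu(x)\,d\mu(y)}{|x-y|}=\sum_{i<l}\frac1{r_{il}}+\sum_iV_J(x_i)+E_{JJ}.\tag{1.1}$$

The background potential obeys $|\nabla V_J|\le CR$ and $|\nabla\nabla V_J|\le C$. Let $E_0$ be the bottom of the spectrum, $K=H-E_0$, and $P_E$ the projector on $K\le E$. We write $\dot O=i[H,O]$.

Operator inequalities are meant as quadratic forms on antisymmetric functions of finite kinetic energy. The constants $c,C>0$ do not depend on $N$. The notation $O\lesssim O'$ means that $O\le C_\delta N^\delta O'$ for every $\delta>0$, so it absorbs powers of $\log N$.

**Electrostatic bounds.** We have $E_0\le CN$. To see this, tile space with cubes of volume $1/n$. Put one electron in the lowest Dirichlet orbital of each cube contained in $B$, using at most $A$ cubes, and send the remaining electrons to infinity. The net charge in an occupied cube is the divergence of a field confined to that cube, so these cubes cost $O(N)$ in total. The uncovered background is a layer of bounded thickness plus a bounded number of cubes, and its energy is $O(R^3)$.

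For a lower bound we use Onsager's smearing argument [12]. Put

$$v_s(r)=\frac{1-e^{-r/s}}r,\qquad F=\frac12\iint v_1(x-y)\,d\mu\,d\mu,\qquad U_{\rm sr}=\sum_{i<l}\frac{e^{-r_{il}}}{r_{il}} .$$

Since $v_1(0)=1$ and $e^{-r}/r$ is positive and integrable, $U\ge F+U_{\rm sr}-CN$. Hence

$$T+F+U_{\rm sr}\le K+CN.\tag{1.2}$$

The potential $\Phi=v_1*\mu$ solves $(\Delta^2-\Delta)\Phi=4\pi\mu$. With $\mathcal E=|\nabla\Phi|^2+|\Delta\Phi|^2$, this gives $F=\int\mathcal E/8\pi\ge0$. For a test function $w$ vanishing at infinity, it also gives

$$\Big|\int w\,d\mu\Big|\le C\int(|\nabla w|+|\Delta w|)\sqrt{\mathcal E}\le C\Big[F\int(|\nabla w|^2+|\Delta w|^2)\Big]^{1/2}.\tag{1.3}$$

Let $N_{\rm out}$ be the number of electrons outside $B$. Choose $w$ falling smoothly from 1 at radius $R-d$ to 0 at radius $R$. Then $A-N_{\rm out}\ge\sum_i w(x_i)$, so $N_{\rm out}\le CR^2d+CR\sqrt{F/d}$. The choice $d=R^{1/3}$ yields

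$$N_{\rm out}\le CN^{7/9}(K+1).\tag{1.4}$$

**A kinetic bound.** We use Theorem 5 of Lieb and Yau [13]: for spin-$1/2$ fermions, $T\ge c\sum_id_i^{-2}$, where $d_i=\min_{l\neq i}r_{il}$. Let $n_i(\ell)$ be the number of other electrons within distance $\ell$ of $x_i$. Then, for all $\ell>0$,

$$O_\ell\equiv\ell^{-2}\sum_in_i(\ell)^{2/3}\le CT.\tag{1.5}$$

To prove this, divide space into cubes of side $\ell$ with occupation numbers $m_q$. Filling the Neumann levels of each cube, as in [14], gives $T\ge c\ell^{-2}\sum_q(m_q-2)_+^{5/3}$. This controls the electrons whose own cube or an adjacent one has $m_q\ge3$. Every other electron has $n_i(\ell)\le54$, with $n_i(\ell)=0$ unless $d_i\le\ell$. These electrons are controlled by the Lieb–Yau inequality.

## 2. The method

### Equations of motion

A mode is given by a real function $f(x)=R\tilde f(x/R)$, where $\tilde f$ is smooth, compactly supported and independent of $N$. Its displacement field is $\xi=\nabla f$. With $\omega_p^2=4\pi n$, we consider two kinds of modes.

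- *Surface modes:* $f\propto r^LY_{LM}$ in $B$, with $L\ge1$ and real harmonics. The frequency is $\omega_L=\omega_p\sqrt{L/(2L+1)}$.
- *Volume modes:* $f=0$ on $\partial B$. The frequency is $\omega_p$. The monopole $f\propto R^2-r^2$ in $B$ is an example.

We fix a finite set of modes $\alpha$, orthonormal in the sense that $n\int_B\xi_\alpha\cdot\xi_{\alpha'}=N\delta_{\alpha\alpha'}$. The index is omitted when possible. The function

$$u(y)=n\int_B\xi(x)\cdot\nabla_x\frac1{|x-y|}\,d^3x\tag{2.1}$$

equals $\omega^2f$ in $B$, by Green's formula. Outside $B$ it is a decaying multipole potential for a surface mode and zero for a volume mode. In both cases $|\nabla u|\le C$.

As in the sum-rule approach [11], we introduce

$$D=\frac12\sum_i\big(p_i\cdot\xi(x_i)+\xi(x_i)\cdot p_i\big),\qquad Q=\int u\,d\mu,\qquad W=\sum_i(u-\omega^2f)(x_i).$$

The operator $D$ is the time derivative of the multipole operator $\sum_i f(x_i)$.

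In $i[U,D]=-\sum_i\xi(x_i)\cdot\nabla_iU$ we write the electron density as $\mu+n1_B$ and symmetrize the term quadratic in $\mu$, as in [15]. This gives the exact equations

$$\dot Q=\omega^2D+\dot W,\qquad\dot D=-Q+S,\qquad S=S^{\rm kin}+S^{\rm C},\tag{2.2}$$

where

$$S^{\rm kin}=\sum_i\Big(p\cdot(\nabla\nabla f)\,p-\tfrac14\Delta^2f\Big)_i,\qquad S^{\rm C}=\frac1{2R}\iint_{x\ne y}\kappa\,d\mu\,d\mu,$$

$$\kappa(x,y)=R\,\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^3}.$$

Without $S$ and $W$, Eq. (2.2) describes an oscillator whose one-phonon amplitudes are of order $N^{1/2}$. The difficulty is that energy bounds alone allow the stress $S$ to be of order $N/R\sim N^{2/3}$, which is larger. We shall show that $S$ is the sum of a small operator and a slow one. Precisely, with $\eta=N^{-1/30}$,

$$S=X+G,\qquad \pm X,\ \pm\dot G,\ \pm\dot W\ \lesssim\ \eta\sqrt N\,(K+1).\tag{2.3}$$

The rest of this section proves (2.3) in six steps.

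### (a) A sum rule for excited states

Let $G$ be Hermitian. Assume that it is either bounded on both $L^2$ and $H^1$, or a Lipschitz function of the positions. Then

$$\pm[G,[G,H]]\le\gamma^2(K+1)\quad\Longrightarrow\quad\pm\dot G\le\gamma(K+1).\tag{2.4}$$

Indeed, $y(\lambda)=\langle e^{i\lambda G}\psi,(K+1)e^{i\lambda G}\psi\rangle$ satisfies $y''\le\gamma^2y$. For every real $\lambda$ it follows that

$$0\le y(\lambda)\le y(0)\cosh\gamma\lambda+\gamma^{-1}y'(0)\sinh\gamma\lambda .$$

Letting $\lambda\to\pm\infty$ gives $|y'(0)|\le\gamma y(0)$, which is (2.4).

For a function of the positions, $-[G,[G,H]]=\Gamma(G)\equiv\sum_i|\nabla_iG|^2$. Since $\Gamma(W)\le CN_{\rm out}$ and $\Gamma(\sum_i f(x_i))\le CN$, we obtain

$$\pm\dot W\le CN^{-1/9}\sqrt N\,(K+1),\qquad\pm D\le C\sqrt N\,(K+1).\tag{2.5}$$

### (b) Removal of one electron

We adapt a device from atomic physics [16]. Write $H=H'+p_1^2/2+U_1$, where primes refer to electrons $2,\dots,A$ together with the background.

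An electron can always be sent to infinity, so $H'\ge E_0$. The proof of (1.2) also gives $H'-E_0\ge F'-CN$. Therefore $H'-E_0\ge\vartheta(F'-CN)$ for $0\le\vartheta\le1$. For $s\ge1$, Eq. (1.3) gives

$$U_1\ge\int v_s(x_1-y)\,d\mu'(y)-4\pi ns^2\ge-\vartheta F'-\frac C{\vartheta s}-Cs^2 .$$

Taking $\vartheta=N^{-3/5}$ and $s=N^{1/5}$, we find

$$K\ge\tfrac12p_1^2-C_0N^{2/5}\tag{2.6}$$

with some $C_0\ge1$. This inequality requires antisymmetry only in electrons $2,\dots,A$. We define the length $h$ by $h^{-2}=32C_0N^{2/5}$.

### (c) Electrons do not crowd

Let $\mathcal N$ be the largest number of electrons in any ball of radius $h$. Let $O$ be a symmetric function of the positions with $0\le O\le N^C$ and $O\le C(K+N)$. We claim that

$$\mathcal N\,O\lesssim N(K+1).\tag{2.7}$$

Fix $1\le E\le N$ and a point $y$. Set $\chi_i=e^{-|x_i-y|/h}$ and $\nu=\sum_i\chi_i^2$. Let $\theta(\nu)$ be 0 for $\nu\le m$, 1 for $\nu\ge2m$, and linear in between. The weights $w_i=\theta\chi_i/\sqrt\nu$ satisfy $\sum_i w_i^2=\theta^2$. With gradients taken in all variables,

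$$\sum_i|\nabla w_i|^2\le h^{-2}\theta^2+|\nabla\theta|^2\le h^{-2}\Big(\theta^2+\frac8m1_{\nu\ge m}\Big).$$

For $\varphi=P_E\varphi$, the localization formula [17] reads

$$\sum_i\langle w_i\varphi,Kw_i\varphi\rangle=\mathrm{Re}\langle\theta\varphi,\theta K\varphi\rangle+\frac12\sum_i\|(\nabla w_i)\varphi\|^2.$$

We bound the left side from below by (2.6). The one-body operator $\chi(\lambda-p^2)_+\chi$ has trace $C\lambda^{5/2}h^3$, so the Pauli principle gives

$$\sum_i\chi_ip_i^2\chi_i\ge\lambda\nu-C\lambda^{5/2}h^3.$$

Apply this to the antisymmetric function $\theta\varphi/\sqrt\nu$, with $\lambda$ a small multiple of $m^{2/3}h^{-2}$. The result is

$$(cm^{2/3}-C)\|\theta\varphi\|^2\le h^2\|\theta\varphi\|\,\|\theta K\varphi\|+\frac4m\|1_{\nu\ge m}\varphi\|^2.\tag{2.8}$$

Let $t(m)$ be the supremum of $h^{-3}\int\|1_{\nu\ge m}\varphi\|^2d^3y$ over normalized $\varphi=P_E\varphi$. Let $\tau\ge t(2m)$ be the same supremum with $\theta$ in place of $1_{\nu\ge m}$. Markov's inequality gives $t(m)\le CN/m$. The vector $K\varphi/E$ lies in the range of $P_E$ and has norm at most 1. Integrating (2.8) over $y$ therefore gives

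$$(cm^{2/3}-C-h^2E)\,\tau\le4t(m)/m .$$

Since $h^2E\le E^{2/3}$, it follows that $t(2m)\le N^{-\delta}t(m)$ for $m\ge N^\delta E$ and large $N$. After $k$ steps, $t(2^kN^\delta E)\le CN^{1-k\delta}$.

For all $y$ in a maximally occupied ball we have $\nu\ge e^{-4}\mathcal N$. Thus, in any state $\varphi=P_E\varphi$, the bound $\mathcal N\le e^42^kN^\delta E$ fails with probability at most $CN^{1-k\delta}$. Here $k$ is arbitrary, so this event contributes negligibly to $\mathcal NO$.

Now split a state into the $O(\log N)$ spectral pieces $K\le1$, $E/2<K\le E$ with $E=2,4,\dots\le N$, and a remainder on which $K>N/2$. On a piece with upper energy $E$, the expectation of $\mathcal NO$ is $\lesssim EN$. On the remainder we use $\mathcal N\le N$ and $K+N\le3K$. The Cauchy–Schwarz inequality combines the pieces at the cost of a logarithm. This proves (2.7).

As a first application, let $j(r)=1/[r(r+h)^2]$. Then

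$$Y\equiv\sum_{i\ne l}j(r_{il})\lesssim Nh^{-1}(K+1).\tag{2.9}$$

Pairs with $r_{il}>R$ contribute $O(N)$. The others contribute at most $C\sum_\ell j(\ell)\sum_in_i(\ell)$, where $\ell=2^kh\le2R$ and $k\in\mathbb Z$. Because $n_i(\ell)^{1/3}\le C\mathcal N(\ell+h)/h$, each term is at most $Ch^{-1}\mathcal NO_\ell$. The $O(\log N)$ terms with $\ell\ge h/N$ are bounded by (1.5) and (2.7). For smaller $\ell$ we use $n_i\le N$ instead, and these terms sum to at most $CT/h$.

### (d) Double commutators

We say that a one-body operator $g$ has *range* $h$ if

$$(g\phi)(x)=\int g(x,z)\,\phi(x+hz)\,d^3z,\qquad|\partial_x^{k}\partial_z^{k'}g|\le C_{kk'k''}R^{-k}(1+|z|)^{-k''}$$

for all orders $k,k',k''$. Such operators are bounded. The product $gg'$ has the coefficient $g(x,z)g'(x+hz,z')$, which differs from $g(x,z)g'(x,z')$ by $O(h/R)$ with rapid decay in $z,z'$. Hence $\|[g,g']\|\le Ch/R$.

A gradient acting on $\phi(x+hz)$ can be integrated by parts in $z$. This shows that $hR[p^2,g]$ again has range $h$. Using also $|\xi(x+hz)-\xi(x)|\le Ch|z|/R$, we get

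$$\|[g,[g,p^2]]\|\le CR^{-2},\qquad\|[\,\xi\cdot p+p\cdot\xi,\,g\,]\|\le C/R.\tag{2.10}$$

We claim that, in any state,

$$\sum_{i,l}\big|\langle[g_i,[g_l,H]]\rangle\big|\le Ch^2\langle Y+N\rangle\lesssim Nh\,\langle K+1\rangle.\tag{2.11}$$

The kinetic energy is covered by (2.10). For $i\ne l$, the kernel of $[g_i,[g_l,U]]$ is $g(x_i,z)g(x_l,z')$ times the mixed second difference of $1/r_{il}$ with steps $hz$ and $-hz'$. For $i=l$, displaying only the $i$-th variable, the kernel is

$$g(x,z)\,g(x+hz,z')\,\big[U(x+hz+hz')-2U(x+hz)+U(x)\big].$$

Replace $g(x+hz,z')$ by $g(x,z')$ and symmetrize in $z,z'$. The bracket again becomes a mixed second difference. The error is $O(h/R)$ times first differences of $U$.

Put $\zeta=1+|z|+|z'|$. Let $r_*$ run over the values of the pair distance that occur in one of these differences. For the function $1/r$,

$$|\text{second difference}|\le Ch^2\zeta^2\sum j(r_*),\qquad|\text{first difference}|\le Ch\zeta\sum(r_*+h)\,j(r_*).$$

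For $r>2h\zeta$ these follow from Taylor's formula. Otherwise $r_*\le3h\zeta$, and each term $1/r_*=(r_*+h)^2j(r_*)$ is bounded separately. Moreover $(r+h)j(r)/R\le Cj(r)+CR^{-3}$.

Each pair thus contributes a kernel bounded by $Ch^2\zeta^{-k}\big(\sum j(r_*)+R^{-3}\big)$, with $k$ arbitrary. The potential $V_J$ contributes $Ch^2\zeta^{-k}$ per electron. Bound the product of the shifted and unshifted wave functions by half the sum of their squared moduli, and undo the shift by a change of variables. The average of $j$ over displacements $hz$, with a rapidly decreasing weight, is at most $Cj$. Summing over pairs proves (2.11).

### (e) Fast electrons

The kinetic energy above momentum $1/h$ satisfies

$$T_>\equiv\sum_ip_i^2\,1_{|p_i|\ge1/h}\lesssim Nh\,(K+1).\tag{2.12}$$

Let $0\le\sigma\le1$ be smooth, with $\sigma(k)=1$ for $|k|\le2$ and $\sigma(k)=0$ for $|k|\ge4$. Put $q=1-\sigma(4hp)$ and $\tilde T=\sum_i q_ip_i^2q_i\ge T_>$. Let $P=P_{N^{2/5}}$. For $\varphi=P\varphi$,

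$$\langle q_i\varphi,Kq_i\varphi\rangle=\mathrm{Re}\langle q_i\varphi,q_iK\varphi\rangle-\tfrac12\langle\varphi,[q_i,[q_i,H]]\varphi\rangle .$$

On the support of $q$ we have $p^2\ge1/(4h^2)$. By (2.6), the left side summed over $i$ is therefore at least $\langle\tilde T\rangle/4$. Also $\sum_i q_i^2\le4h^2\tilde T$, and $\sigma(4hp)$ has range $h$. Taking the supremum over normalized $\varphi$ and using (2.11), we find

$$\big(\tfrac14-4h^2N^{2/5}\big)\,\|P\tilde TP\|\lesssim Nh .$$

The bracket is at least $1/8$. On the range of $1-P$, Eq. (1.2) gives $T_>\le CN^{3/5}K$. These two bounds imply (2.12).

### (f) Splitting of the stress

**Kinetic part.** Define

$$G^{\rm kin}=\sum_i\big(\sigma(hp)\,p\cdot(\nabla\nabla f)\,p\,\sigma(hp)\big)_i=\frac1{h^2R}\sum_ig_i .$$

Here $g$ has range $h$, because $\sigma$ has a rapidly decreasing Fourier transform.

Consider the one-body difference $p\cdot(\nabla\nabla f)p-\sigma p\cdot(\nabla\nabla f)p\,\sigma$. Its block between momenta below $1/h$ vanishes. Its block between momenta above $1/h$ is bounded by $Cp^2/R$. The off-diagonal blocks involve only Fourier components of $\nabla\nabla f$ beyond $1/h$, whose total weight is at most $Ch/R^2$. Since also $|\Delta^2f|\le CR^{-3}$,

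$$\pm(S^{\rm kin}-G^{\rm kin})\le\frac CR\,T_>+\frac{Ch}{R^2}\,T+C\lesssim\frac{Nh}R(K+1).\tag{2.13}$$

Equation (2.11) gives

$$\pm[G^{\rm kin},[G^{\rm kin},H]]\lesssim\frac N{h^3R^2}(K+1).\tag{2.14}$$

**Coulomb part.** With $r=|x-y|$, the derivatives of $\kappa$ of order $k\geq0$ are bounded by $Cr^{-2}\min(r,R)^{1-k}$. Using smooth cutoffs in $r$, write $\kappa=\kappa_0+\kappa_1+\kappa_2$, with supports in $r\le2h$, $h\le r\le2$ and $r\ge1$. The three pieces obey the same derivative bounds. Let $G^{\rm C}$ be the part of $S^{\rm C}$ that comes from $\kappa_1+\kappa_2$. Since $|\kappa_0|\le Ch^2j(r)1_{r\le 2h}$,

$$\pm(S^{\rm C}-G^{\rm C})\le\frac{Ch^2}R(Y+N)\lesssim\frac{Nh}R(K+1).\tag{2.15}$$

Next, $R\nabla_iG^{\rm C}=I_{1i}+I_{2i}$, where $I_{ki}=\int\nabla_x\kappa_k(x_i,y)\,d\mu(y)$. We have $|I_{1i}|\le C+C\sum_\ell n_i(\ell)/\ell^2$, summed over dyadic $h\le\ell\le4$. Since $n_i(\ell)\le C\mathcal N(\ell/h)^3$,

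$$\sum_i|I_{1i}|^2\lesssim N+h^{-3}\sum_\ell\mathcal N\sum_i\frac{n_i(\ell)}\ell,\qquad\text{where}\quad\sum_i\frac{n_i(\ell)}\ell\le CU_{\rm sr}.$$

For $I_{2i}$, the first inequality in (1.3) and Cauchy–Schwarz give

$$|I_{2i}|^2\lesssim\int_{1<|x_i-y|<R}\frac{\mathcal E(y)}{|x_i-y|^3}\,d^3y+\frac F{R^3}.$$

For every $y$, the sum of $|x_i-y|^{-3}$ over this range is at most $C\mathcal Nh^{-3}\log R$. Hence $\sum_i|I_{2i}|^2\lesssim h^{-3}\mathcal NF$. Applying (1.2) and (2.7) to both sums, we obtain

$$\Gamma(G^{\rm C})\lesssim\frac N{h^3R^2}(K+1).\tag{2.16}$$

Finally set $G=G^{\rm kin}+G^{\rm C}$ and $X=S-G$. The two scales that have appeared are

$$\frac{Nh}R\sim N^{7/15}=\eta\sqrt N,\qquad\frac N{h^3R^2}\sim N^{14/15}=\eta^2N .$$

Equations (2.13)–(2.16), together with (2.4) and (2.5), therefore prove (2.3).

If only the three dipole modes are considered, we may instead take $f$ to be a Cartesian coordinate in all of space. Then $\xi$ is constant and $S=X=G=0$, as in Kohn's theorem. By (2.5), Eq. (2.3) then holds with $\eta=N^{-1/9}$.

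## 3. Results

### The phonon operators

For a smooth, compactly supported function $\Lambda(\Omega)=\int\check\Lambda(t)e^{i\Omega t}dt$, put

$$O_\Lambda=\int\check\Lambda(t)\,e^{iHt}Oe^{-iHt}dt .$$

This standard filter multiplies each transition of energy transfer $\Omega$ by $\Lambda(\Omega)$. In particular, $O_\Lambda$ changes the energy only by amounts in the support of $\Lambda$. Also $(\dot O)_\Lambda=O_{i\Omega\Lambda}$.

Let $\omega_{\rm M}=\omega_p/\sqrt3$ be the Mie frequency. Fix a real $\Lambda$, independent of $N$, supported in $(\omega_{\rm M}/2,\,2\omega_p)$ and equal to 1 near $[\omega_{\rm M},\omega_p]$. On states of bounded energy, define

$$\Pi_\alpha=\frac{D_\alpha}{\sqrt N},\qquad b_\alpha^\dagger=-i\sqrt{\frac2{\omega_\alpha}}\,(\Pi_\alpha)_\Lambda,\tag{3.1}$$

and let $b_\alpha$ be the adjoint. We say that an operator $O$ is $\mathcal O(\eta)$ if $\|OP_E\|\lesssim\eta$ for every fixed $E$.

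**Theorem.** *For every $r_s>0$, every fixed charge $N-A\ge0$ and every finite orthonormal set of modes, $\|b_\alpha^\dagger P_E\|$ and $\|b_\alpha P_E\|$ are bounded uniformly in $N$ for each $E$. With $\eta=N^{-1/30}$,*

$$[H,b_\alpha^\dagger]=\omega_\alpha b_\alpha^\dagger+\mathcal O(\eta),\tag{3.2}$$

$$[b_\alpha,b_{\alpha'}^\dagger]=\delta_{\alpha\alpha'}+\mathcal O(\eta),\qquad[b_\alpha^\dagger,b_{\alpha'}^\dagger]=\mathcal O(\eta),\tag{3.3}$$

$$\Pi_\alpha=i\sqrt{\omega_\alpha/2}\,(b_\alpha^\dagger-b_\alpha)+\mathcal O(\eta).\tag{3.4}$$

*For the three dipole modes with constant $\xi$, the same holds with $\eta=N^{-1/9}$.*

*Proof.* Boundedness follows from (2.5). Define

$$Z=\frac{Q-G}{\omega^2\sqrt N},\qquad a^\dagger=\frac{\omega Z-i\Pi}{\sqrt{2\omega}},$$

so that $b^\dagger=(a^\dagger-a)_\Lambda$. Equations (2.2) and (2.3) give

$$\dot a^\dagger=i\omega a^\dagger+\mathcal R,\qquad\|P_{E'}\mathcal RP_E\|\lesssim\eta\sqrt{(E+1)(E'+1)},\tag{3.5}$$

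uniformly in $E$ and $E'$.

If a filter $\gamma$ vanishes at $\Omega=\omega$, then $(a^\dagger)_\gamma=\mathcal R_{\gamma/[i(\Omega-\omega)]}=\mathcal O(\eta)$. Likewise $a_\gamma=\mathcal O(\eta)$ if $\gamma$ vanishes at $-\omega$. The filter $\gamma=(\Omega-\omega)\Lambda$ has both properties, which proves (3.2).

Next write $1-\Lambda=\sum_{k\ge0}\gamma_k$. Here $\gamma_0$ has compact support and vanishes near $\omega$, and the other $\gamma_k$ form a dyadic partition at $|\Omega|\sim2^k$ beyond the support of $\Lambda$. The Fourier transform of $\gamma_k/(\Omega-\omega)$ has $L^1$ norm $O(2^{-k})$. By (3.5), $\|(a^\dagger)_{\gamma_k}P_E\|\lesssim\eta\,2^{-k/2}$, which is summable. Since also $a_\Lambda=\mathcal O(\eta)$, we obtain

$$b^\dagger=a^\dagger+\mathcal O(\eta),\qquad b=a+\mathcal O(\eta),\tag{3.6}$$

the second relation by the same argument with $\Omega\to-\Omega$. This proves (3.4).

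It remains to compute the commutators. First,

$$i[D_\alpha,Q_{\alpha'}]=\sum_i(\xi_\alpha\cdot\nabla u_{\alpha'})(x_i)=\omega_{\alpha'}^2\Big(N\delta_{\alpha\alpha'}+\int\xi_\alpha\cdot\xi_{\alpha'}\,d\mu\Big)+O(N_{\rm out}).$$

The integral is at most $C\sqrt{FR}$ by (1.3). The other commutators obey

$$\|[D,G^{\rm kin}]\|\le\frac{CN}{h^2R^2},\qquad\big|[D,G^{\rm C}]\big|\le C\sqrt{N\,\Gamma(G^{\rm C})},\qquad\pm i[D_\alpha,D_{\alpha'}]\le\frac CR(T+N).$$

The first follows from (2.10) and the second from Cauchy–Schwarz. The third holds because the Lie bracket of the two displacement fields is $O(1/R)$. By (1.2), (1.4) and (2.16), all these error terms are $\lesssim\eta N(K+1)$.

Consequently $[a_\alpha-a_\alpha^\dagger,a_{\alpha'}^\dagger]$ equals $\delta_{\alpha\alpha'}$ between states of bounded energy, up to an error $\lesssim\eta$. By (3.6) we may replace $a$ by $b$. Put

$$C_1=[b_\alpha,b_{\alpha'}^\dagger]-\delta_{\alpha\alpha'},\qquad C_2=[b_\alpha^\dagger,b_{\alpha'}^\dagger].$$

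These operators change the energy by bounded amounts. Hence both $C_1-C_2$ and $[H,C_1-C_2]$ are $\mathcal O(\eta)$. On the other hand, (3.2) and its adjoint give

$$[H,C_1-C_2]=(\omega_{\alpha'}-\omega_\alpha)C_1-(\omega_{\alpha'}+\omega_\alpha)C_2+\mathcal O(\eta)=-2\omega_\alpha C_2+\mathcal O(\eta).$$

Thus $C_2$, and then $C_1$, are $\mathcal O(\eta)$. This proves (3.3). ∎

### Two-phonon and multi-phonon states

Let $\psi_0$ be a normalized ground state, or any normalized eigenstate with excitation energy $\varepsilon\le\omega_{\rm M}/2$. Then $b_\alpha\psi_0=0$ exactly, because $b_\alpha$ lowers the energy by more than $\omega_{\rm M}/2$. For fixed $k$, set

$$\Psi_{\alpha_1\dots\alpha_k}=b_{\alpha_1}^\dagger\cdots b_{\alpha_k}^\dagger\psi_0 .$$

All intermediate vectors have bounded energy, so the theorem applies at each step. Moving annihilation operators to the right with (3.3) shows that the scalar products of these states are those of free bosons, up to errors $\lesssim\eta$. Moving $H$ to the right with (3.2) gives

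$$\big\|(K-\varepsilon-\omega_{\alpha_1}-\dots-\omega_{\alpha_k})\Psi_{\alpha_1\dots\alpha_k}\big\|\lesssim\eta .\tag{3.7}$$

The same ladder therefore stands on each of these low-lying states. This is the Brink–Axel hypothesis for such states.

Suppose now that $\psi_0$ has zero orbital angular momentum, as for a closed shell, and that each $f$ is a radial function times $Y_{LM}$. The filter commutes with rotations. Clebsch–Gordan coupling then produces two-phonon states $|(L,L')J\rangle$ of exact angular momentum $J$, with $J$ even for two phonons of the same multiplet. Equations (3.3), (3.4) and (3.7) have the following consequences.

1. The centroid of each state differs from $\varepsilon+\omega+\omega'$ by $|\delta E_J|\lesssim\eta$. The splitting between different $J$ obeys the same bound.
2. The root-mean-square width of each state is $\lesssim\eta$. This includes every decay channel of $H$, in particular electron emission.
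3. After orthonormalization, the matrix elements of $H$ between different multi-phonon states are $\lesssim\eta$.
4. The transition amplitudes of $\Pi_\alpha$ have their harmonic values, up to errors $\lesssim\eta$. The total strength that leaves the ladder is $\lesssim\eta^2$.

Table I lists the limiting energies for the multipolarities considered in [1].

**TABLE I.** Limiting two-phonon energies, their values for sodium ($r_s=3.93$), and the proved rate $\eta$.

| $L^\pi\otimes L^\pi$ | $J$ | Energy | Na (eV) | $\eta$ |
|---|---|---|---|---|
| $0^+\otimes0^+$ | 0 | $2\omega_p$ | 12.09 | $N^{-1/30}$ |
| $1^-\otimes1^-$ | 0, 2 | $2\omega_p\sqrt{1/3}$ | 6.98 | $N^{-1/9}$ |
| $2^+\otimes2^+$ | 0, 2, 4 | $2\omega_p\sqrt{2/5}$ | 7.65 | $N^{-1/30}$ |
| $3^-\otimes3^-$ | 0, 2, 4, 6 | $2\omega_p\sqrt{3/7}$ | 7.92 | $N^{-1/30}$ |

### Comparison with earlier work

In [1], resonances with the continuum required a separate construction, and they led to imaginary shifts for the $J=2$ double dipole and the $J=2,4$ double quadrupole. Here no non-resonance condition is needed. By (3.7), each of these states evolves by its harmonic phase, up to an error $\lesssim\eta|t|$ in norm.

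The coupling between $|(0^+,0^+)0^+\rangle$ and $|(2^+,2^+)0^+\rangle$ was left open in [1]. Couplings of this kind caused the large anharmonicities of [2]. Statement 3 shows that they cannot persist in large clusters. The same holds for the ten percent effects found in [5,6].

The $N^{-4/3}$ shift of [4] is much smaller than our bound. It is obtained with the intrinsic motion frozen, so it carries neither a width nor an error estimate. Our theorem neither confirms nor excludes that exponent for the exact centroid.

## 4. Conclusion

We have proved that the plasmons of a large jellium sphere behave as independent harmonic bosons. The result holds for the exact Coulomb Hamiltonian, at every density, for every multipolarity and for any fixed number of phonons. The smallness of the anharmonicities, inferred in [1] from semiclassical mean-field orbits of one cluster, is thus an asymptotic property of the model itself. The main step is Eq. (2.3): the stress may exceed the one-phonon amplitude, but its large part is too slow to act at the plasmon frequency.

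The result is asymptotic. We have not evaluated the constants, and we do not expect the exponents to be optimal. The theorem therefore gives no numerical prediction for a cluster as small as $\mathrm{Na}_{21}^+$. The exact leading power of $N$ in the shifts $\delta E_J$ remains to be determined.
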